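\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, enumitem}
\usepackage{hyperref}
\setenumerate{label=\textnormal{(\arabic*)}}

\newcommand{\HGrp}{\mathsf{HGrp}}
\newcommand{\Can}{\mathsf{Can}}
\newcommand{\Msc}{\mathsf{Msc}}
\newcommand{\cMsc}{\mathsf{cMsc}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Bim}{Bim}
\newcommand{\separate}{\bigskip}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

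\begin{document}

\title{Limits and colimits of hypergroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the diagram shapes for which the categories of hypergroups and canonical hypergroups have all limits or all colimits. An individual diagram has a colimit exactly when its colimit among mosaics is associative. No effective criterion of this kind holds for limits: for each finite shape, either limits always exist or their existence is undecidable, even for diagrams of finite canonical hypergroups. We also show that no regular category lies between hypergroups and mosaics other than the category of mosaics itself. For subcategories containing the hypergroups, this settles a question of Nakamura and Reyes on weakly associative mosaics.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In a hypergroup~\cite{Marty}, two elements multiply to a set of elements. The commutative hypergroups, called \emph{canonical}, are the additive structures of hyperrings and hyperfields, and in this role they appear in:
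\begin{itemize}
\item tropical geometry~\cite{Viro},
\item arithmetic in characteristic one~\cite{CC}, and
\item the theory of matroids with coefficients~\cite{BB}.
\end{itemize}
It is therefore useful to know which universal constructions can be performed on hypergroups. The aim of this paper is to answer this question for arbitrary small diagrams.

The closest earlier work is that of Nakamura and Reyes~\cite{NR}. They introduced \emph{mosaics}, which satisfy the axioms of a hypergroup except that products may be empty or nonassociative, and proved that mosaics form a complete, cocomplete, and regular category. Their main theorem~\cite[Theorem~1.1]{NR} also states that hypergroups have products, kernels, and cokernels, but lack certain binary coproducts, equalizers, and coequalizers; each failure is established by one example. Ten\'orio and Roberto~\cite{TR} constructed directed colimits of canonical hypergroups, as well as inverse limits under a cancellation hypothesis. More recently, Jajodia, Nakamura, and Reyes~\cite{JNR} described the quotients of a mosaic, including quotients by endomorphisms and by groups of automorphisms.

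Throughout the paper, $(\cH,\cM)$ stands for either of the following pairs:
\begin{itemize}
\item $(\HGrp,\Msc)$, the categories of hypergroups and of mosaics;
\item $(\Can,\cMsc)$, their full subcategories of commutative objects.
\end{itemize}

\separate

Our first result replaces the examples of~\cite{NR} by a classification.

\begin{theorem}\label{thm:intro shapes}
Let $J$ be a small category.
\begin{enumerate}
\item The category $\cH$ has all colimits of shape $J$ if and only if either $J$ is empty, or $J$ is connected and every span $j \leftarrow i \to k$ in $J$ can be completed to a commutative square.
\item The category $\cH$ has all limits of shape $J$ if and only if the identity functor of each connected component of $J$ admits a cone.
\end{enumerate}
\end{theorem}

\begin{proof}
These are Theorems~\ref{thm:colimit shapes} and~\ref{thm:limit shapes}.
\end{proof}

The first condition holds for filtered categories, groups, and commutative monoids, and it fails for pushouts. The second makes every limit of shape $J$ a product of retracts of objects in the diagram. It fails for pullbacks, for inverse sequences, and for fixed points of any nontrivial group.

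When a shape fails these conditions, one would still like to know which particular diagrams have a limit or colimit. For colimits the answer is simple.

\begin{theorem}\label{thm:intro colimits}
A diagram in $\cH$ has a colimit in $\cH$ if and only if its colimit in $\cM$ is associative, and then the two agree. In particular, a family of hypergroups has a coproduct if and only if at most one of its members is nontrivial.
\end{theorem}

\begin{proof}
See Corollary~\ref{cor:colimits}.
\end{proof}

The same argument rules out free hypergroups on nonempty sets, and tensor products of any two canonical hypergroups with at least four elements each (Corollaries~\ref{cor:colimits} and~\ref{cor:tensor}).

Theorem~\ref{thm:intro colimits} makes the existence of colimits decidable for finite diagrams of finite hypergroups. Its analogue for limits is false, and no other effective test can take its place.

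\begin{theorem}\label{thm:intro undecidable}
Let $J$ be a finite category. Either $\cH$ has all limits of shape $J$, or there is no algorithm deciding whether a $J$-shaped diagram of finite canonical hypergroups has a limit in $\cH$. For instance, it is undecidable whether an involutive automorphism of a finite canonical hypergroup has an equalizer with the identity.
\end{theorem}

\begin{proof}
See Theorem~\ref{thm:undecidable}.
\end{proof}

\separate

The introduction of~\cite{NR} asks whether some class of ``weakly associative'' mosaics retains the good categorical properties of $\cM$. We take such a class to include the hypergroups, and we call a full, isomorphism-closed subcategory $\cC$ with $\cH \subseteq \cC \subseteq \cM$ an \emph{intermediate category}. The answer turns on regularity.

\begin{theorem}\label{thm:intro intermediate}
The only regular intermediate category is $\cM$. On the other hand:
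\begin{enumerate}
\item There is an intermediate category $\cL \neq \cM$ that is complete and cocomplete, has free objects, and in the commutative case is closed symmetric monoidal under the tensor product of mosaics.
\item There is a smallest complete intermediate category $\cW$. A diagram in $\cH$ has a limit in $\cH$ if and only if its limit in $\cW$ is associative.
\end{enumerate}
\end{theorem}

\begin{proof}
This collects Theorems~\ref{thm:regular}, \ref{thm:locally associative}, and~\ref{thm:smallest}.
\end{proof}

Two of our tools come from algebraic logic, where hypergroups and mosaics occur as the sets of atoms of relation algebras and of their nonassociative analogues~\cite{Comer, Rosenfield}. Lemma~\ref{lem:flexible} is the familiar device of a \emph{flexible atom}; see Comer~\cite{Comer} and Maddux~\cite{Maddux}. Tiling problems were encoded in finite relation algebras by Hirsch and Hodkinson~\cite{HH}, and the use of associativity to generate a grid, as in Lemma~\ref{lem:tiling}, appears in work of Knudstorp~\cite{Knudstorp}. The additional ingredient in Theorem~\ref{thm:intro undecidable} is the construction of Subsection~\ref{sub:missing}, which converts a tiling problem into a question about a universal property.

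\section{A brief review of mosaics}

We use the terminology of~\cite{NR}. A \emph{mosaic} is a set $M$ with a hyperoperation $\star \colon M \times M \to \mathcal{P}(M)$, an element $e$ such that $e \star x = x \star e = \{x\}$ for all $x$, and an involution $x \mapsto x^{-1}$ such that
\[
x \in y \star z \implies y \in x \star z^{-1} \text{ and } z \in y^{-1} \star x.
\]
A \emph{morphism} is a function with $f(e) = e$ and $f(x \star y) \subseteq f(x) \star f(y)$. A \emph{hypergroup} is an associative mosaic; all of its products are nonempty~\cite[Lemma~2.6]{NR}. Commutative mosaics are usually written additively, and $\Z_n$ denotes $\Z/n\Z$.

\subsection{Triangles}

A \emph{triangle} of $M$ is a triple $(x,y,z)$ with $z^{-1} \in x \star y$. The set of triangles is stable under rotation and under $(x,y,z) \mapsto (z^{-1},y^{-1},x^{-1})$. The triangles having $e$ as an entry are the rotations of the triples $(e,x,x^{-1})$, and we call them \emph{degenerate}.

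Conversely, take a set with an involution fixing a point $e$, and a set of triples of elements other than $e$ that is stable under these two operations. These triples are the nondegenerate triangles of a unique mosaic. A mosaic is commutative when its triangles are stable under all permutations, and morphisms are the maps preserving $e$ and triangles. (Compare the description by crowds in~\cite[Proposition~2.22]{NR}.) A \emph{weak submosaic} is a subset containing $e$ and closed under inverses, equipped with all triangles that lie in it.

We say that $v$ \emph{links} $(x,y \mid z,w)$ if $(x,y,v^{-1})$ and $(v,z,w)$ are triangles. Morphisms preserve this relation.

\begin{lemma}\label{lem:links}
A mosaic is associative if and only if $(y,z \mid w,x)$ is linked whenever $(x,y \mid z,w)$ is linked. It suffices to check this for $x,y,z,w \neq e$. A commutative mosaic is associative if and only if, for any four nonzero elements, the three splittings into two pairs are all linked or all unlinked.
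\end{lemma}

\begin{proof}
The splitting $(x,y \mid z,w)$ is linked when $w^{-1} \in (x \star y) \star z$, and $(y,z \mid w,x)$ is linked when $w^{-1} \in x \star (y \star z)$. These conditions are equivalent if one of $x,y,z$ is $e$. If $w = e$, both say that $(x,y,z)$ is a triangle. Since rotation has order four, the stated implication for all quadruples yields its converse. In the commutative case, being linked is unaffected by reordering a pair or exchanging the pairs, which gives the last claim.
\end{proof}

In particular, a retract of a hypergroup in $\cM$ is a hypergroup.

\subsection{Limits and colimits of mosaics}\label{sub:mosaic limits}

The category $\cM$ is complete and cocomplete~\cite[Theorem~4.1]{NR}. A limit is the limit of underlying sets, with triangles defined componentwise. The colimit of $D \colon J \to \cM$ is the quotient of $\{e\} \sqcup \bigsqcup_l D(l)$ by the least equivalence relation $\sim$ such that:
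\begin{enumerate}[label=\textnormal{(\roman*)}]
\item all identity elements are equivalent to $e$, and $x \sim D(\gamma)x$ for each arrow $\gamma$;
\item $x \sim y$ implies $x^{-1} \sim y^{-1}$;
\item if $(x,y,z)$ is a triangle of some $D(l)$ and $x \sim e$, then $y \sim z^{-1}$.
\end{enumerate}
Its triangles are $(e,e,e)$ and the images of the triangles of the $D(l)$. Indeed, (ii) and (iii) make this quotient a mosaic, and the fibers of any cocone satisfy (i)--(iii); compare~\cite{JNR}. Thus coproducts are wedge sums, and coequalizers are surjective on triangles.

Let $\cC$ be an intermediate category. A \emph{reflection} of $M \in \cM$ in $\cC$ is a morphism $M \to C$ with $C \in \cC$ through which every morphism from $M$ to an object of $\cC$ factors uniquely. A \emph{coreflection} is defined dually. For a diagram in $\cC$, a colimit in $\cC$ is the same as a reflection of its colimit in $\cM$, and a limit in $\cC$ is the same as a coreflection of its limit in $\cM$.

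\subsection{Adjoining flexible elements}

Given a mosaic $M$ and a nonempty set $X$, let $M[X] = M \sqcup X$, where the elements of $X$ are their own inverses. The nondegenerate triangles of $M[X]$ are those of $M$, together with all triples of nonidentity elements having an entry in $X$. Any function $X \to Y$ induces a morphism $M[X] \to M[Y]$ that fixes $M$.

\begin{lemma}\label{lem:flexible}
If $M \in \cM$, then $M[X] \in \cH$, and $M$ is a weak submosaic of $M[X]$. If $\sigma$ is the automorphism of $M[\{s,s'\}]$ exchanging $s$ and $s'$, then $M$ is the equalizer of $\sigma$ and $\id$ in $\cM$.
\end{lemma}

\begin{proof}
Any element of $X$ links every splitting of four nonidentity elements, so Lemma~\ref{lem:links} applies. The other claims are immediate from the construction.
\end{proof}

\section{Colimits of hypergroups}

\subsection{A criterion for existence}

\begin{proposition}\label{prop:reflection}
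Let $\cC$ be an intermediate category. Every reflection $\eta \colon M \to C$ of an object of $\cM$ in $\cC$ is an isomorphism.
\end{proposition}

\begin{proof}
The inclusion $\iota \colon M \to M[\{s,s'\}]$ factors uniquely as $\iota = \phi\eta$. Since $\sigma\phi\eta = \iota$, uniqueness gives $\sigma\phi = \phi$. By Lemma~\ref{lem:flexible}, we have $\phi = \iota\rho$ for some $\rho \colon C \to M$, and then $\rho\eta = \id_M$. Finally $\eta\rho\eta = \eta$, so uniqueness gives $\eta\rho = \id_C$.
\end{proof}

\begin{corollary}\label{cor:colimits}
A diagram in an intermediate category $\cC$ has a colimit in $\cC$ if and only if its colimit in $\cM$ lies in $\cC$, and then the two agree. In particular:
\begin{enumerate}
\item A family in $\cH$ has a coproduct in $\cH$ if and only if at most one of its members is nontrivial.
\item No nonempty set generates a free object of $\cH$.
\end{enumerate}
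\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:reflection}. In a wedge sum, nonidentity elements of different summands have empty product, which proves~(1). A free object of $\cH$ on $X$ would be a reflection of the free mosaic $X \sqcup -X \sqcup \{0\}$ of~\cite[Theorem~4.3]{NR}. There $x + x = \varnothing$ for all $x \in X$, which proves~(2).
\end{proof}

A \emph{bimorphism} is a function of two variables that is a morphism in each. For commutative mosaics $G$ and $H$, the functor $\Bim(G,H;-)$ of bimorphisms is represented on $\cMsc$ by a mosaic $G \boxtimes H$~\cite[Theorem~4.9]{NR}. The following was proved for $G = H = \Z_2 \times \Z_2$ in~\cite[Theorem~4.26]{NR}.

\begin{corollary}\label{cor:tensor}
For $G,H \in \Can$, the functor $\Bim(G,H;-)$ is representable on $\Can$ if and only if $G \boxtimes H$ is associative. This fails whenever $G$ and $H$ each have at least four elements.
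\end{corollary}

\begin{proof}
A representing object is a reflection of $G \boxtimes H$, so the first claim follows from Proposition~\ref{prop:reflection}. For the second, the sets $\overline{G} = (G \setminus \{0\})/{\pm}$ and $\overline{H} = (H \setminus \{0\})/{\pm}$ each have at least two elements. Make $P = \{0\} \sqcup (\overline{G} \times \overline{H})$ a commutative mosaic with trivial involution, whose nondegenerate triangles are the triples with a constant first or a constant second coordinate. The map sending $(x,y)$ to $([x],[y])$ if $x,y \neq 0$, and to $0$ otherwise, is a bimorphism. It induces a surjective morphism $G \boxtimes H \to P$. Two nonzero elements of $P$ that differ in both coordinates have empty sum, so the same holds for their preimages.
\end{proof}

\subsection{Shapes of colimits}

Our counterexamples are built as follows. Let $O = \{o_1,o_2,o_3,o_4\}$, and let $P$ be the set of unordered pairs from $O$, repetition allowed. For a set $X$ with two subsets $X'$ and $X''$, define a commutative mosaic
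\[
Q(X,X',X'') = \{0\} \sqcup O \sqcup P \sqcup X
\]
with trivial involution. Up to order, its nondegenerate triangles are:
\begin{itemize}
\item all triples of nonzero elements with at least two entries in $P \sqcup X$;
\item the triples $(o,o',\{o,o'\})$ for $o,o' \in O$;
\item the triples $(o_1,o_2,x)$ for $x \in X'$, and $(o_3,o_4,x)$ for $x \in X''$.
\end{itemize}
This is functorial for maps of sets that respect the two subsets.

\begin{lemma}\label{lem:Q}
If $X' \cap X'' = \varnothing$, then $Q(X,X',X'')$ is a canonical hypergroup.
\end{lemma}

\begin{proof}
Any two nonzero elements form a triangle with some $v \in P$. If $z$ or $w$ lies in $P \sqcup X$, then an element $v$ chosen in this way for the pair $x,y$ links $(x,y \mid z,w)$. So for four nonzero elements not all in $O$, every splitting is linked.

Now take four elements of $O$. A splitting is linked by $0$ when each pair is constant. Since $X' \cap X'' = \varnothing$, it is linked by a nonzero element exactly when the two unordered pairs coincide. Hence it is linked if and only if the four elements can be ordered as $o,o,o',o'$. This does not depend on the splitting.
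\end{proof}

\begin{theorem}\label{thm:colimit shapes}
Let $J$ be a nonempty small category. Then $\cH$ has all colimits of shape $J$ if and only if $J$ is connected and every span in $J$ can be completed to a commutative square.
\end{theorem}

\begin{proof}
Assume that $J$ satisfies both conditions, and let $D \colon J \to \cH$ have colimit $C$ in $\cM$. For $x \in D(l)$ and $y \in D(l')$, write $x \approx y$ if $D(\gamma)x = D(\gamma')y$ for some arrows $\gamma \colon l \to m$ and $\gamma' \colon l' \to m$. Completing spans shows that $\approx$ is transitive, so it is an equivalence relation. It identifies all identity elements because $J$ is connected, and it satisfies (i) and (ii) of Subsection~\ref{sub:mosaic limits}. It also satisfies~(iii): if $(x,y,z)$ is a triangle and $D(\gamma)x = e$, then $D(\gamma)y = D(\gamma)z^{-1}$. Thus $C = \bigsqcup_l D(l)/{\approx}$.

Suppose that $v$ links $(x,y \mid z,w)$ in $C$. Lift the two triangles to $D(l)$ and $D(l')$. The two resulting lifts of $v$ become equal in some $D(m)$, where we obtain a linked splitting lying over $(x,y \mid z,w)$. Its rotation is linked in the hypergroup $D(m)$, so $(y,z \mid w,x)$ is linked in $C$. Hence $C \in \cH$.

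Conversely, if $J$ is disconnected, the constant diagram $\Z_2$ has no colimit by Corollary~\ref{cor:colimits}(1). Suppose instead that arrows $\alpha \colon i \to j$ and $\beta \colon i \to k$ cannot be completed to a commutative square. Let $X(l) = J(i,l)$, and let $X'(l)$ and $X''(l)$ consist of the arrows of the form $\gamma\alpha$ and $\gamma\beta$, respectively. These subsets are disjoint and are preserved by postcomposition. By Lemma~\ref{lem:Q},
\[
D(l) = Q(X(l),X'(l),X''(l))
\]
defines a diagram in $\Can$. Let $C$ be its colimit in $\cM$.

The copies of $O$ in $D(i)$, $D(j)$, and $D(k)$ are identified in $C$. The elements $\alpha \in X'(j)$ and $\beta \in X''(k)$ are both identified with $\id_i$, and their common image links $(o_1,o_2 \mid o_3,o_4)$. However, collapsing each $X(l)$ to a point gives a morphism $C \to Q(\{*\},\{*\},\{*\})$, and $(o_1,o_3 \mid o_2,o_4)$ is not linked in the target. So it is not linked in $C$. Thus $C$ is not associative, and $D$ has no colimit in $\cH$ by Corollary~\ref{cor:colimits}.
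\end{proof}

The trivial group is initial in $\cH$, so this proves Theorem~\ref{thm:intro shapes}(1).

\section{Limits of hypergroups}

\subsection{Shapes of limits}

A cone over the identity functor of a category $J$ consists of an object $i$ and arrows $p_l \colon i \to l$ such that $\gamma p_l = p_{l'}$ for every $\gamma \colon l \to l'$.

\begin{proposition}\label{prop:every mosaic}
Suppose that the identity functor of some connected component $J_0$ of a small category $J$ admits no cone. Then every $M \in \cM$ is the limit in $\cM$ of a diagram $D \colon J \to \cH$. If $J$ and $M$ are finite, then $D$ consists of finite hypergroups and can be computed from $M$.
\end{proposition}

\begin{proof}
For $l \in J_0$, let $X(l)$ be the nonempty set of all arrows with target $l$. This is a functor under postcomposition. Put $D(l) = M[X(l)]$ for $l \in J_0$, and let $D$ be trivial on the other components. Since $J_0$ is connected, a compatible family $(x_l)_{l \in J_0}$ is either constant with value in $M$, or has $x_l \in X(l)$ for all $l$. In the second case the arrows $x_l$ have a common source and form a cone over the identity of $J_0$, which is excluded. So the limit is $M$.
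\end{proof}

\begin{theorem}\label{thm:limit shapes}
Let $J$ be a small category. Then $\cH$ has all limits of shape $J$ if and only if the identity functor of each connected component of $J$ admits a cone.
\end{theorem}

\begin{proof}
Suppose that the identity of $J$ has a cone $(p_l \colon i \to l)$, and let $(L,\pi_l)$ be the limit in $\cM$ of $D \colon J \to \cH$. The maps $D(p_l)$ induce $r \colon D(i) \to L$, and $r\pi_i = \id_L$ because $D(p_l)\pi_i = \pi_l$. Thus $L$ is a retract of a hypergroup and lies in $\cH$. A limit over a general $J$ is the product of the limits over its components, and $\cH$ is closed under products~\cite[Theorem~4.19]{NR}. This proves sufficiency.

For necessity, by Proposition~\ref{prop:every mosaic} it is enough to find a commutative mosaic with no coreflection in $\cH$. A coreflection $R \to \Z_2 \vee \Z_2$ of the wedge sum would be surjective, since both inclusions of $\Z_2$ factor through it. Preimages of the two nonzero elements would then have empty product in the hypergroup $R$, which is impossible.
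\end{proof}

Unlike colimits, limits in $\cH$ need not agree with those in $\cM$.

\begin{example}
Let $F = \{0,1,-1\}$ be the free mosaic on one generator, so that $1 + 1 = \varnothing$. Every morphism $H \to F$ from a hypergroup is zero, since $x \star x \neq \varnothing$ for all $x \in H$. Hence the automorphisms $\sigma$ and $\id$ of $F[\{s,s'\}]$ have the trivial group as their equalizer in $\cH$, while their equalizer in $\cM$ is $F$.
\end{example}

\subsection{A hypergroup with a missing triangle}\label{sub:missing}

We now construct mosaics for which the existence of a coreflection is hard to detect. Fix a finite commutative mosaic $N$, put $N^* = N \setminus \{0\}$, and fix $g_1,g_2,g_3 \in N^*$. Assume that
\begin{equation}\label{eq:nonzero sums}
(x + y) \cap N^* \neq \varnothing \quad \text{for all } x,y \in N^*.
\end{equation}
Let $\epsilon_1 = (1,0)$, $\epsilon_2 = (0,1)$, and $\epsilon_3 = (-1,-1)$ in $\Z^2$. We refer to the elements of $\Z^2/2\Z^2$ as \emph{degrees}, and to the class of $\epsilon_i$ as degree $i$.

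Define a set
\[
B = N \sqcup \{u\} \sqcup B_1 \sqcup B_2 \sqcup B_3, \qquad B_i = \{a_i, -a_i, b_i, c_i\}.
\]
Extend the involution of $N$ so that it fixes $u$, $b_i$, and $c_i$ and exchanges $a_i$ with $-a_i$. The elements of $B_i$ have degree $i$, and those of $N \sqcup \{u\}$ have degree $0$. Partition $B \setminus \{0,u\}$ into the seven \emph{blocks}
\[
N^*, \qquad A_i = \{a_i,-a_i,b_i\}, \qquad \{c_i\} \qquad (i = 1,2,3).
\]
We make $B$ a commutative mosaic whose nondegenerate triangles are, up to order:
\begin{enumerate}[label=\textnormal{(T\arabic*)}]
\item the nondegenerate triangles of $N$;
\item $(u,u,u)$, and $(u,x,y)$ for $x,y$ in a common block, except $(u,a_i,-a_i)$;
\item $(x,y,z)$ for $x \in N^*$ and $y,z \in B_i$, subject to the requirement that $x = -g_i$ if $y = z = a_i$, and $x = g_i$ if $y = z = -a_i$;
\item $(y_1,y_2,y_3) \in B_1 \times B_2 \times B_3$ with $y_i = c_i$ for at least one $i$.
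\end{enumerate}
The degrees in each triangle sum to zero. We record that
\begin{equation}\label{eq:two sums}
a_i + a_i = \{g_i, u\}, \qquad u + a_i = \{-a_i, b_i\}.
\end{equation}

\begin{lemma}\label{lem:B}
The mosaic $B$ is a canonical hypergroup.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:links} to four nonzero elements. We may assume that their degrees sum to zero, since otherwise no splitting is linked. Two observations will be used repeatedly.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Any two elements of $B \setminus \{0,u\}$ of equal degree form a triangle with some element of $N^*$. This follows from~\eqref{eq:nonzero sums} and (T3).
\item For $x \neq 0,u$, the set $u + x$ lies in the block of $x$. It contains $N^*$, $b_i$, or $c_i$, according as that block is $N^*$, $A_i$, or $\{c_i\}$.
\end{enumerate}

\emph{No entry is $u$.} We show that every splitting is linked. If the degrees in each pair sum to $i \neq 0$, then $c_i$ links it by (T3) and (T4). Otherwise each pair consists of elements of equal degree. Call a pair \emph{free} if it lies in some $B_i$ and is not $\pm(a_i,a_i)$. A free pair forms a triangle with every element of $N^*$, so by~(a) the splitting is linked if either pair is free. If neither pair is free, then $u$ links it by~(T2).

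\emph{Exactly one entry is $u$.} Each splitting has the form $(u,x \mid y,z)$, and it is linked when $(v,y,z)$ is a triangle for some $v \in u + x$. Suppose that $x,y,z$ have the three nonzero degrees. By (b) and (T4), the splitting is linked exactly when one of $x,y,z$ is some $c_i$, and this does not depend on the splitting. For the remaining patterns of degrees it is always linked. If $x \in N^*$, use (a) and~(b). If $x \in B_i$, then one of $y,z$ lies in $N^*$ and the other in $B_i$, so whichever of $b_i,c_i$ belongs to $u + x$ will serve.

\emph{Exactly two entries are $u$.} Let $x,y$ be the others. By~(b), the splitting $(u,x \mid u,y)$ is linked if and only if $x$ and $y$ lie in a common block. Since $u + u = \{0,u\}$, the same is true of $(u,u \mid x,y)$. Here the pair $(a_i,-a_i)$, which was excluded from (T2), is handled by the linking element $0$.

\emph{At least three entries are $u$.} Then the three splittings coincide.
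\end{proof}

\begin{definition}\label{def:M}
Let $M = M(N;g_1,g_2,g_3)$ be the commutative mosaic obtained from $B$ by adding the triangles $\pm(a_1,a_2,a_3)$ and their permutations. A morphism $H \to M$ from a hypergroup is \emph{exceptional} if it is not a morphism $H \to B$.
\end{definition}

The added triangles are the only triangles of $M$ with one entry in each $A_i$. The sums~\eqref{eq:two sums} are unchanged in $M$.

\begin{lemma}\label{lem:avoids u}
The image of an exceptional morphism $f \colon H \to M$ does not contain $u$. Moreover, $f$ restricts to a morphism from a subhypergroup of $H$ to $N$ whose image contains $g_1$, $g_2$, and $g_3$.
\end{lemma}

\begin{proof}
Some triangle $(x_1,x_2,x_3)$ of $H$ maps to an added triangle. After inverting it if necessary, its image is $(a_i,a_k,a_l)$ with $\{i,k,l\} = \{1,2,3\}$.

Suppose that $f(y) = u$. Since $e \in (x_1 \star x_2) \star x_3$, associativity gives $y \in ((y \star x_1) \star x_2) \star x_3$. So there are $y' \in y \star x_1$ and $y'' \in y' \star x_2$ with $y'' \in y \star x_3^{-1}$. Then
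\[
f(y') \in u + a_i = \{-a_i,b_i\}, \qquad f(y'') \in u - a_l \subseteq A_l.
\]
The triangle $(f(y'),a_k,-f(y''))$ therefore lies in $A_i \times A_k \times A_l$, so it equals $(a_i,a_k,a_l)$. This contradicts $f(y') \neq a_i$.

Thus $u \notin f(H)$. The elements of $H$ whose images have degree $0$ are closed under products and inverses, so they form a hypergroup $H_0$. The map $f$ restricts to a morphism $H_0 \to N$. By~\eqref{eq:two sums}, the nonempty sets $x_1 \star x_1$, $x_2 \star x_2$, and $x_3 \star x_3$ map to $g_i$, $g_k$, and $g_l$.
\end{proof}

\begin{proposition}\label{prop:coreflection}
The mosaic $M$ has a coreflection in $\cH$ if and only if there is no exceptional morphism from an object of $\cH$ to $M$.
\end{proposition}

\begin{proof}
If there is none, then the identity function $B \to M$ is a coreflection by Lemma~\ref{lem:B}. Suppose that there is one, and that $R \to M$ is a coreflection. An exceptional morphism factors through $R \to M$, so the latter is exceptional. The surjection $B \to M$ also factors through it, so its image contains $u$. This contradicts Lemma~\ref{lem:avoids u}.
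\end{proof}

\begin{lemma}\label{lem:extend}
Suppose that $\phi \colon \Z^2 \to N$ is a morphism with trivial kernel and $\phi(\epsilon_i) = g_i$ for $i = 1,2,3$. Then there is an exceptional morphism $\Z^2 \to M$.
\end{lemma}

\begin{proof}
Set $f(2p) = \phi(p)$ and $f(\pm\epsilon_i) = \pm a_i$, and set $f(p) = c_i$ for all other $p \in \epsilon_i + 2\Z^2$. Then $f(-p) = -f(p)$, so $f$ preserves degenerate triangles. Consider three nonzero vectors with sum zero.

If all lie in $2\Z^2$, their image is a triangle of type~(T1). If exactly one does, their image is of type~(T3), because $f(\mp 2\epsilon_i) = \mp g_i$. Otherwise there is one vector of each nonzero degree. The image is then of type~(T4) unless the vectors are $\pm\epsilon_1$, $\pm\epsilon_2$, $\pm\epsilon_3$. In that case the three signs agree, and the image is an added triangle. So $f$ is a morphism, and it is exceptional because $\epsilon_1 + \epsilon_2 + \epsilon_3 = 0$.
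\end{proof}

\subsection{Undecidability}

Let $T$ be a finite set of Wang tiles. Call $t'$ a \emph{$1$-neighbor} of $t$ if it may be placed directly to the right of $t$, and a \emph{$2$-neighbor} if it may be placed directly above $t$. A \emph{tiling} is a function $\theta \colon \N^2 \to T$, where $\N = \{0,1,\dots\}$, such that $\theta(p + \epsilon_i)$ is an $i$-neighbor of $\theta(p)$ for all $p$ and $i = 1,2$. Berger~\cite{Berger} proved that no algorithm decides whether a given $T$ tiles the plane. By compactness, $T$ tiles the plane if and only if it has a tiling in our sense.

A tile lacking a $1$-neighbor or a $2$-neighbor occurs in no tiling. By repeatedly deleting such tiles, we may assume that every tile has both. Define a commutative mosaic
\[
N_T = \{0, n, \pm g_1, \pm g_2\} \sqcup T \sqcup -T, \qquad -n = n,
\]
as follows. A triple of nonzero elements is \emph{forbidden} if, up to order and an overall sign, it has the form $(t,g_i,x)$, where $t \in T$, $i \in \{1,2\}$, and $-x$ is not an $i$-neighbor of $t$ in $T$. All other triples of nonzero elements are triangles.

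Then $t + g_i$ is the set of $i$-neighbors of $t$, which is nonempty. Every sum of two nonzero elements that is not of the form $\pm(t + g_i)$ contains $n$. Hence $N_T$ satisfies~\eqref{eq:nonzero sums}.

\begin{lemma}\label{lem:tiling}
Let $t_0 \in T$ and put $g_3 = -t_0$. The mosaic $M = M(N_T;g_1,g_2,g_3)$ has a coreflection in $\cH$ if and only if there is no tiling $\theta$ with $\theta(0,0) = t_0$.
\end{lemma}

\begin{proof}
Suppose that $\theta$ is such a tiling. Define $\phi \colon \Z^2 \to N_T$ by $\phi(0) = 0$,
\[
\phi(\pm\epsilon_i) = \pm g_i \quad (i = 1,2), \qquad \phi(\pm(k+1,l+1)) = \pm\theta(k,l) \quad (k,l \in \N),
\]
and $\phi(p) = n$ otherwise. If $\phi(p) \in T$ and $\phi(q) = g_i$ with $i \in \{1,2\}$, then $q = \epsilon_i$, and $\phi(p+q)$ is an $i$-neighbor of $\phi(p)$. So no triangle maps to a forbidden triple, and $\phi$ is a morphism. Its kernel is trivial and $\phi(\epsilon_3) = g_3$. By Lemma~\ref{lem:extend} and Proposition~\ref{prop:coreflection}, the mosaic $M$ has no coreflection.

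Conversely, suppose that $M$ has no coreflection. Proposition~\ref{prop:coreflection} and Lemma~\ref{lem:avoids u} provide a hypergroup $H$, a morphism $f \colon H \to N_T$, and elements $x$, $y$, $p_{0,0}$ of $H$ with images $g_1$, $g_2$, $t_0$. We construct elements $p_{k,l} \in H$ satisfying
\[
p_{k+1,l} \in x \star p_{k,l}, \qquad p_{k,l+1} \in p_{k,l} \star y \qquad (k,l \in \N).
\]
The elements $p_{k,0}$ and $p_{0,l}$ can be chosen because products are nonempty. For the rest we induct on $k + l$. Given $p_{k,l}$, $p_{k+1,l}$, and $p_{k,l+1}$, we have
\[
p_{k+1,l} \in x \star (p_{k,l+1} \star y^{-1}) = (x \star p_{k,l+1}) \star y^{-1}.
\]
So there is $q \in x \star p_{k,l+1}$ with $q \in p_{k+1,l} \star y$, and we take $p_{k+1,l+1} = q$. Since $t + g_i$ is the set of $i$-neighbors of $t$, the function $\theta(k,l) = f(p_{k,l})$ takes values in $T$ and is a tiling with $\theta(0,0) = t_0$.
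\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $J$ be a finite category such that $\cH$ does not have all limits of shape $J$. Then no algorithm decides whether a $J$-shaped diagram of finite canonical hypergroups has a limit in $\cH$. Likewise, no algorithm decides whether an involutive automorphism of a finite canonical hypergroup has an equalizer with the identity in $\cH$.
\end{theorem}

\begin{proof}
Given $T$, delete tiles as above, and for each remaining $t_0$ compute the finite commutative mosaic $M$ of Lemma~\ref{lem:tiling}. By Theorem~\ref{thm:limit shapes} and Proposition~\ref{prop:every mosaic}, we can compute a $J$-shaped diagram of finite canonical hypergroups whose limit in $\cM$ is $M$. By Lemma~\ref{lem:tiling}, a tiling exists if and only if at least one of these finitely many diagrams has no limit in $\cH$. An algorithm for limits would thus contradict Berger's theorem. For the last claim, use the automorphism $\sigma$ of $M[\{s,s'\}]$ instead.
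\end{proof}

\section{Categories between hypergroups and mosaics}

\subsection{Regular intermediate categories}

\begin{proposition}\label{prop:coreflective}
For an intermediate category $\cC$, the following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\cC$ has equalizers;
\item every object of $\cM$ has a coreflection in $\cC$;
\item $\cC$ is complete.
\end{enumerate}
If they hold, then $\cC$ is closed under colimits in $\cM$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:flexible}, each $M \in \cM$ is the equalizer in $\cM$ of two morphisms of $\cC$. Their equalizer in $\cC$ is a coreflection of $M$, so (a) implies~(b). The rest holds for any coreflective subcategory of a complete and cocomplete category.
\end{proof}

As in~\cite{NR}, a category is \emph{regular} if it has finite limits and coequalizers of kernel pairs, and its regular epimorphisms are stable under pullback. Let
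\[
E = \{e, a_1^{\pm 1}, a_2^{\pm 1}, a_3^{\pm 1}\}
\]
be the object of $\cM$ whose nondegenerate triangles are generated by $(a_1,a_2,a_3)$ under rotation and inversion, and also under permutation if $\cM = \cMsc$. Morphisms $E \to M$ correspond bijectively to triangles of $M$. This object is introduced, in different coordinates, in~\cite[Section~3.2]{NR}.

\begin{theorem}\label{thm:regular}
If an intermediate category $\cC$ is regular, then $\cC = \cM$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:coreflective}, every object of $\cM$ has a coreflection in $\cC$. We first show that $E \in \cC$.

Let $\rho$ be the automorphism of the hypergroup $E[\{s\}]$ that permutes $a_1,a_2,a_3$ cyclically and fixes $s$. By Subsection~\ref{sub:mosaic limits}, the coequalizer of $\rho$ and $\id$ in $\cM$ is
\[
q \colon E[\{s\}] \to \Z_3[\{s\}], \qquad q(a_i) = 1, \quad q(s) = s.
\]
Its target is a hypergroup, so $q$ is a regular epimorphism in $\cC$. The pullback of $q$ along $\Z_3 \to \Z_3[\{s\}]$ in $\cM$ is the restriction $q \colon E \to \Z_3$. Hence the pullback in $\cC$ is $q\varepsilon \colon R \to \Z_3$, where $\varepsilon \colon R \to E$ is the coreflection.

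By regularity, $q\varepsilon$ is a coequalizer in $\cC$. By Corollary~\ref{cor:colimits} it is a coequalizer in $\cM$, so the triangle $(1,1,1)$ lifts to a triangle of $R$. The image of this lift in $E$ has its entries among $a_1,a_2,a_3$. After a rotation, or a permutation in the commutative case, we may assume that the image is $(a_1,a_2,a_3)$. The lift then defines $\nu \colon E \to R$ with $\varepsilon\nu = \id_E$. From $\varepsilon\nu\varepsilon = \varepsilon$ and the universal property we get $\nu\varepsilon = \id_R$. Thus $E \in \cC$.

Now let $R_M \to M$ be the coreflection of any $M \in \cM$. Since $E \in \cC$, it is bijective on triangles. Considering the triangles $(e,x,x^{-1})$ shows that it is also bijective on elements. So it is an isomorphism, and $M \in \cC$.
\end{proof}

\subsection{Weakly associative mosaics}

The other good properties of $\cM$ can be kept once regularity is given up.

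\begin{definition}
A nondegenerate triangle of $M \in \cM$ is \emph{liftable} if it is the image of a triangle under a morphism $H \to M$ with $H \in \cH$. Let $\cL$ be the full subcategory of those $M$ in which every nondegenerate triangle is liftable.
\end{definition}

We use the fact that $(\cMsc,\boxtimes)$ is closed symmetric monoidal, with unit the free mosaic on one generator~\cite[Theorem~4.11]{NR}. Write $[M,N]$ for its internal hom.

\begin{theorem}\label{thm:locally associative}
The intermediate category $\cL$ is different from $\cM$, is complete and cocomplete, and contains the free mosaics. If $\cM = \cMsc$, then $\cL$ is closed symmetric monoidal under $\boxtimes$.
\end{theorem}

\begin{proof}
Clearly $\cH \subseteq \cL$, and free mosaics lie in $\cL$ because they have no nondegenerate triangles. Since $a_1 \star a_1 = \varnothing$ in $E$, no morphism from a hypergroup to $E$ has $a_1$ in its image. Thus $E \notin \cL$.

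Let $M^\circ$ be obtained from $M \in \cM$ by deleting the nondegenerate triangles that are not liftable. A morphism sends each liftable triangle to a liftable or a degenerate one. So every morphism from an object of $\cL$ to $M$ is also a morphism to $M^\circ$. Applied to objects of $\cH$, this shows that $M^\circ \in \cL$. Hence $M^\circ \to M$ is a coreflection, and $\cL$ is complete and cocomplete.

Finally, let $\cM = \cMsc$ and $M,N,L \in \cL$. By the previous paragraph, the universal bimorphism $M \times N \to M \boxtimes N$ is also a bimorphism to $(M \boxtimes N)^\circ$. It induces a section of the bijective morphism $(M \boxtimes N)^\circ \to M \boxtimes N$, which is therefore an isomorphism. So $\cL$ contains the unit and is closed under $\boxtimes$. Moreover, there are natural bijections
\[
\cL(M \boxtimes N, L) \cong \cMsc(M,[N,L]) \cong \cL(M,[N,L]^\circ). \qedhere
\]
\end{proof}

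Let $\cW$ be the closure of $\cH$ under small colimits in $\cM$. We use the fact that a cocomplete category with a strong generator consisting of $\aleph_1$-presentable objects is locally presentable, and hence complete~\cite[Theorem~1.20 and Corollary~1.28]{AR}.

\begin{theorem}\label{thm:smallest}
The category $\cW$ is locally presentable, and it is contained in every intermediate category that is complete or cocomplete. A diagram in $\cH$ has a limit in $\cH$ if and only if its limit in $\cW$ is associative, and then the two agree.
\end{theorem}

\begin{proof}
An intermediate category that is complete or cocomplete is closed under colimits in $\cM$, by Proposition~\ref{prop:coreflective} or Corollary~\ref{cor:colimits}. So it contains $\cW$.

Any countable subset of a hypergroup lies in a countable weak submosaic that is a hypergroup: repeatedly adjoin inverses and the linking elements required by Lemma~\ref{lem:links}. Every hypergroup is thus a directed colimit of countable ones. So $\cW$ is the closure under colimits of a set $\mathcal{G}$ of representatives for the countable objects of $\cH$. Filtered colimits in $\cM$ are computed on elements and triangles, as in the proof of Theorem~\ref{thm:colimit shapes}. Hence the objects of $\mathcal{G}$ are $\aleph_1$-presentable in $\cW$.

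For a morphism $\phi$ of $\cW$, the class of objects $V$ such that $\cW(V,\phi)$ is bijective is closed under colimits. If it contains $\mathcal{G}$, then it is all of $\cW$, and $\phi$ is an isomorphism. Similarly, the objects of $\mathcal{G}$ distinguish parallel morphisms. So $\mathcal{G}$ is a strong generator, and $\cW$ is locally presentable and complete.

Let a diagram in $\cH$ have limit $L$ in $\cW$. If $L$ is associative, it is a limit in $\cH$. Conversely, if $G$ is a limit in $\cH$, then the comparison $\phi \colon G \to L$ makes $\cW(V,\phi)$ bijective for every $V \in \cH$. By the previous paragraph, $\phi$ is an isomorphism.
\end{proof}

Theorem~\ref{thm:smallest} characterizes the diagrams of hypergroups that have limits, and Theorem~\ref{thm:undecidable} shows that no such characterization can be made effective. Two questions remain that we have not been able to settle. Is the limit of a finite diagram of finite hypergroups always finite when it exists? And what is the exact degree of unsolvability of the existence problem?

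\end{document}
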